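# Counting and generating prefix normal words

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary word is prefix normal if no factor has more 1s than the prefix of the same length. We prove that the number of such words of length $n$ is
$$2^n\exp\Big(-\tfrac18(\ln n)^2-\kappa(\ln n)^{4/3}+O(\ln n\,\ln\ln n)\Big),$$
where $\kappa=0.6959\ldots$ is given by the first zero of the Airy function. We generate these words as a Gray code in constant worst-case time per word. We also prove the conjectures that the mean critical prefix length is $O(\log n)$ and that the proportion of extension-critical words tends to zero.

## 1. Introduction

Prefix normal words were introduced by Fici and Lipták [9] in connection with binary jumbled pattern matching. Let $\mathcal L_n$ be the set of those of length $n$, and let $\mathrm{pnw}(n)=|\mathcal L_n|$. We address four questions about them. The first three motivate the Bubble-Flip paper of Cicalese, Lipták and Rossi [7].

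**Counting.** The best previous result is that of Balister and Gerke [2], who proved the estimate $\mathrm{pnw}(n)=2^{n-\Theta(\log^2n)}$ conjectured in [5, 6]. Their upper and lower bounds have different constants. We find the constant and the next term, which has the unexpected order $(\log n)^{4/3}$.

**Theorem 1.** Let $-\zeta=-2.3381\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$, and let $\kappa=3\zeta/2^{10/3}$. Then
$$\mathrm{pnw}(n)=2^n\exp\Big(-\tfrac18(\ln n)^2-\kappa(\ln n)^{4/3}+O(\ln n\,\ln\ln n)\Big).$$

**Generation.** As usual, we work on a word RAM, keep the current word in an array, and do not count the time to print it. The algorithms of [4] and [7] take $O(n)$ time per word, amortized and worst-case respectively. The best previous amortized bound is $O(\log^2n)$, due to Burcsi, Fici, Lipták, Raman and Sawada [3]. Sawada, Williams and Wong [16] gave a cyclic listing with at most two bit changes per step, in $O(n^{1.864})$ amortized time per word.

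**Theorem 2.** The set $\mathcal L_n$ can be listed cyclically, with consecutive words differing in at most two positions, in $O(1)$ worst-case time per word. The algorithm uses $O(n^2)$ space and preprocessing time. The set can also be listed lexicographically in $O(1)$ amortized time per word.

Two bit changes are necessary in a cyclic listing for $n\ge2$, because $0^n$ has only one neighbour in $\mathcal L_n$.

**The critical prefix.** The critical prefix of $w$ is its longest prefix of the form $1^s0^t$. Write $\mathrm{cr}(w)=s+t$. Its mean over $\mathcal L_n$ was conjectured to be $O(\log n)$ (see [4] and [7, §2]). The best previous bound is $O(\log^2n)$ [3].

**Theorem 3.** The mean of $\mathrm{cr}(w)$ over $\mathcal L_n$ is $\Theta(\log n)$.

This mean bounds the amortized time of the cool-lex algorithm of [4]. That algorithm therefore runs in $O(\log n)$ amortized time, as conjectured.

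**Extensions.** A word $w\in\mathcal L_n$ is *extension-critical* if $w1$ is not prefix normal. Let $\mathrm{ecrit}(n)$ count these words, so that $\mathrm{pnw}(n+1)=2\,\mathrm{pnw}(n)-\mathrm{ecrit}(n)$. It was conjectured in [5, 6] that $\mathrm{ecrit}(n)/\mathrm{pnw}(n)\to0$. The theorem of [2] controls this ratio only on average over $n$.

**Theorem 4.** We have $\mathrm{ecrit}(n)/\mathrm{pnw}(n)=O(n^{-1/3}\log^{4/3}n)$. In particular, $\mathrm{pnw}(n+1)/\mathrm{pnw}(n)\to2$.

The same papers conjecture the sharper rate $\Theta(\log n/n)$, which we do not prove. Theorems 1 and 4 do give $\sum_{m<n}\mathrm{ecrit}(m)/\mathrm{pnw}(m)\sim\frac14\ln^2n$. In this averaged sense the ratio is $(\ln n)/(2n)$.

## 2. Preliminaries

Put $L=\ln n$. Except in Section 5, $n$ is sufficiently large. The letters $c,C$ denote positive absolute constants whose values may change.

Read the letter 1 as a step $+1$ and the letter 0 as a step $-1$. The *sum* of a factor is the sum of its steps, and $S_k$ is the sum of the prefix of length $k$. Prefix normality means $S_{j+k}\le S_j+S_k$ whenever $j+k\le n$. By symmetry, this is equivalent to
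$$S_m-S_{m-k}\le S_k\qquad(1\le k\le m/2,\ m\le n).\tag{1}$$
Under $\mathbb P$ the letters are independent and uniform. Put $p_n=\mathbb P(\mathcal L_n)=2^{-n}\mathrm{pnw}(n)$. Prefixes of prefix normal words are prefix normal, so $p_n$ is nonincreasing.

We use the following standard results.

* **Hoeffding [12].** A sum of $k$ independent $\pm1$ variables exceeds its mean by at least $x\ge0$ with probability at most $e^{-x^2/2k}$. The same bound holds for the lower tail, and for $k$ draws without replacement from a $\pm1$ population.
* **FKG [10].** Under the uniform measure on a finite distributive lattice, two increasing events are positively correlated. An increasing and a decreasing event are negatively correlated.
* **Holley [13; see also 1].** Suppose probability measures on a finite distributive lattice satisfy $\mu_2(x\vee y)\mu_1(x\wedge y)\ge\mu_2(x)\mu_1(y)$ for all $x,y$. Then $\mu_2$ stochastically dominates $\mu_1$.
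* **KMT [14].** Simple random walk can be coupled with a standard Brownian motion $W$ so that $\mathbb P(\max_{k\le M}|S_k-W_k|>C\ln M+x)\le Ce^{-cx}$.

Let $\nu$ be the law of $m\le n$ independent steps with means $\theta_1,\dots,\theta_m\in[0,1]$. Call a word *$\nu$-regular* if it has positive $\nu$-probability and, for every $k$, each factor of length $k$ has sum within $3\sqrt{kL}$ of its $\nu$-mean.

**Lemma 5.** The $\nu$-regular words have total $\nu$-probability at least $1-2n^{-5/2}$. Their number is at least $\frac14\,2^m\exp(-\sum_i\theta_i^2)$.

*Proof.* The first claim is Hoeffding's inequality with a union bound over at most $n^2$ factors. If $\mathcal V$ is the set of regular words, Cauchy–Schwarz gives
$$\tfrac14\le\nu(\mathcal V)^2\le\mathbb P(\mathcal V)\,\mathbb E\big[(d\nu/d\mathbb P)^2\big]=\mathbb P(\mathcal V)\prod_i(1+\theta_i^2).\qquad\square$$

## 3. A barrier estimate

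We will show that $p_n$ is close to the probability that the walk stays above
$$b_N(s)=\sqrt{2s\ln(N/s)},$$
for $N$ within a polylogarithmic factor of $n$. This function is concave and increasing on $[0,N/e]$. In this section we compute that probability. Airy functions are familiar in such curved-barrier problems [8, 11].

Put $\Phi(U)=U^2/8+\kappa U^{4/3}$.

**Proposition 6.** Let $q(U)=\mathbb P\big(W_s\ge b_1(s)\text{ for all }s\in[e^{-U},e^{-1}]\big)$. Then $\ln q(U)=-\Phi(U)+O(U)$ as $U\to\infty$.

*Proof.* The process $X_t=e^{(U-t)/2}W_{e^{t-U}}$ is a stationary Ornstein–Uhlenbeck process. It satisfies $dX=dB-\frac12X\,dt$, with $X_0$ standard normal. For $0\le t\le T:=U-1$, define the following functions of $t$:
$$u=U-t,\quad g=\sqrt{2u},\quad\gamma=\frac g2-\frac1g,\quad F=\frac\gamma2-\dot\gamma=\frac g4+\frac1{g^3},\quad\alpha=(2F)^{1/3}.$$
Then $\gamma\ge0$, $\gamma(T)=0$, and $|\dot\alpha/\alpha|\le1/(2u)\le\frac12$. Put $E=\frac12\gamma^2+\frac12\zeta\alpha^2$. Since $E=u/4+2^{-4/3}\zeta u^{1/3}+O(1)$,
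$$I:=\int_0^TE\,dt=\Phi(U)+O(U).$$

The process $Y=X-g$ has space-time generator $\mathcal D=\partial_t+\frac12\partial_y^2-(\frac y2+\gamma)\partial_y$. For smooth $\chi$,
$$\mathcal D(e^{\gamma y}\chi)=e^{\gamma y}\Big(\chi_t+\tfrac12\chi_{yy}-\tfrac y2\chi_y-\big(Fy+\tfrac12\gamma^2\big)\chi\Big).$$
Let $\psi=\mathrm{Ai}(\alpha y-\zeta)$. It vanishes at $y=0$, is positive for $y>0$, and satisfies $\frac12\psi_{yy}=(Fy-\frac12\zeta\alpha^2)\psi$. Set
$$f_-=e^{\gamma y}\psi,\qquad f_+=e^{\gamma y+y^2/2}\psi,\qquad r=y\psi_y/\psi.$$
Substitution gives, for $y>0$,
$$\frac{\mathcal Df_-}{f_-}=-E+\Big(\frac{\dot\alpha}\alpha-\frac12\Big)r,\qquad\frac{\mathcal Df_+}{f_+}=-E+\frac12+\Big(\frac{\dot\alpha}\alpha+\frac12\Big)r.$$
With $z=\alpha y$ we have $r=z\,\mathrm{Ai}'(z-\zeta)/\mathrm{Ai}(z-\zeta)$. This tends to 1 as $z\to0$ and is negative for large $z$, so it is bounded above. Hence
$$\mathcal Df_-\ge-(E+C)f_-,\qquad\mathcal Df_+\le-(E-C)f_+.$$

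Let $\tau=\inf\{t:Y_t\le0\}$, start from $Y_0=y>0$, and stop at $\tau$. By Itô's formula, $e^{\int_0^t(E+C)}f_-(t,Y_t)$ is a bounded submartingale, and $e^{\int_0^t(E-C)}f_+(t,Y_t)$ is a nonnegative supermartingale. Boundedness follows from $\ln\mathrm{Ai}(z)\sim-\frac23z^{3/2}$. Since $f_-(T,\cdot)\le C$, we get
$$\mathbb P_y(\tau>T)\ge e^{-I-O(U)}f_-(0,y),\tag{2}$$
$$\mathbb E_y[f_+(T,Y_T);\,\tau>T]\le e^{-I+O(U)}f_+(0,y).\tag{3}$$

The density of $Y_0$ is $(2\pi)^{-1/2}e^{-(g(0)+y)^2/2}$. It gives mass $e^{-O(U)}$ to the interval $[1/\alpha(0),2/\alpha(0)]$, on which $f_-(0,y)\ge c$. So (2) yields $q(U)\ge e^{-I-O(U)}$.

The integral of $f_+(0,y)$ over $y>0$ against this density is $O(1)$, because $g-\gamma\ge g/2$. Also $f_+(T,y)\ge c$ for $y\ge\frac12$. So (3) yields
$$\mathbb P(\tau>T,\ Y_T\ge\tfrac12)\le e^{-I+O(U)}.$$
By stationarity, $q(U+1)$ is the probability that $X_t\ge\sqrt{2(U+1-t)}$ on $[0,U]$. This event implies $\tau>T$ and $Y_T\ge2-\sqrt2>\frac12$, which proves the upper bound. $\square$

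Let $k_0=\lceil L^8\rceil$. Extend the walk beyond time $n$, and let $B_N$ be the event that $S_k\ge b_N(k)$ for all integers $k\in[k_0,N/e]$.

**Lemma 7.** If $N=nL^{a}$ with $a\in\mathbb R$ fixed, then $\ln\mathbb P(B_N)=-\Phi(L)+O(L\ln L)$. Moreover,
$$\mathbb P(S_k\ge b_N(k))\ge\frac{ck}{N\sqrt L}\qquad(k_0\le k\le N/e).\tag{4}$$

*Proof.* By KMT and the Gaussian tail bound for oscillations on unit intervals, $|S_{\lfloor s\rfloor}-W_s|\le L^3$ for all $s\le n^2$, except with probability $e^{-cL^3}$.

On $[k_0,N/e]$ we have $0\le b_N'\le1$. On the same interval, both $b_{eN}-b_N$ and $b_N-b_{N/e}$ are at least $c\sqrt{k_0/L}>L^3+1$. Brownian scaling therefore gives
$$q\Big(\ln\frac{eN}{k_0}\Big)-e^{-cL^3}\le\mathbb P(B_N)\le q\Big(\ln\frac N{ek_0}\Big)+e^{-cL^3}.$$
Both arguments of $q$ are $L+O(\ln L)$, so Proposition 6 proves the first claim.

Similarly, the probability in (4) is at least $\mathbb P(W_k\ge b_{eN}(k))-e^{-cL^3}$. Now use $\mathbb P(W_1\ge x)\ge cx^{-1}e^{-x^2/2}$ for $x\ge1$. $\square$

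## 4. Proof of Theorem 1

### 4.1 Upper bound

We use disjoint blocks, as in [2]. Take $N=n/L^4$. Suppose $w\in\mathcal L_n$ has $S_k<b_N(k)$ for some $k\in[k_0,N/e]$. Then each of $\lfloor n/k\rfloor$ disjoint blocks of length $k$ has sum less than $b_N(k)$. By (4), this has probability at most $\exp(-cL^{7/2})$. Therefore
$$p_n\le\mathbb P(B_N)+n\exp(-cL^{7/2})=\exp\big(-\Phi(L)+O(L\ln L)\big).$$

### 4.2 Lower bound

Now take $N=nL^{4000}$, write $b=b_N$, and let
$$G=\{S_k\ge\min(k,b(k))\text{ for all }0\le k\le n\}.$$

Apply Lemma 5 with $m=k_0$ and $\theta_i=\min(1,5\sqrt{L/i})$, a bias of the kind used in [2]. A regular word has $S_k=k$ for $k\le25L$, and $S_k\ge2\sqrt{kL}\ge b(k)$ for $25L<k\le k_0$. Since $\sum\theta_i^2=O(L\ln L)$, the conditions of $G$ with $k\le k_0$ hold with probability $e^{-O(L\ln L)}$. FKG on the cube and Lemma 7 give
$$\mathbb P(G)\ge\exp\big(-\Phi(L)-O(L\ln L)\big).\tag{5}$$

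It remains to prove that $\mathbb P(\mathcal L_n\mid G)\to1$. The point is that conditioning on the very rare event $G$ does not create later factors with too many 1s.

**Lemma 8.** For $1\le m\le n$:

(a) $\mathbb P(S_m>1.1\,b(m)\mid G)\le2L^{-10}$.

(b) If $1\le k\le m/2$, then
$$\mathbb P\Big(S_m\le1.2\,b(m),\ \ S_m-S_{m-k}\ge b(k)-\sqrt{2k/L}\ \Big|\ G\Big)\le e^4\,\frac km\,L^{-80}.$$

*Proof.* Put $u=\ln(N/m)\ge4000\ln L$.

(a) We may assume $b(m)<m$. Then $m>2u$ and $0\le b'(m)\le b(m)/(2m)<\frac12$. Let $\ell$ be the tangent line to $b$ at $m$, so that $\ell\ge b$. Let $x_0$ be the least even integer that is at least $\ell(0)+\sqrt m$. Let $S'$ be a walk from $x_0$ with independent $\pm1$ steps of mean $\theta=b'(m)+m^{-1/2}<1$.

Put $M_k=S'_k-x_0-\theta k$. The process $\exp(-2M_k/\sqrt m-2k/m)$ is a supermartingale starting at 1. It is at least $e^2$ whenever $S'_k\le\ell(k)$. Hence $S'$ stays above $\ell$ with probability at least $1-e^{-2}>\frac12$.

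Consider the paths of length $n$ that start at $0$ or $x_0$ and satisfy the inequalities defining $G$. They form a distributive lattice under the pointwise order. The laws of $S$ and $S'$, conditioned on these inequalities, have weights proportional to
$$\mathbf 1\{s_0=0\}\qquad\text{and}\qquad\mathbf 1\{s_0=x_0\}\Big(\frac{1+\theta}{1-\theta}\Big)^{s_n/2}.$$
These satisfy Holley's condition, so the second law dominates the first. Since $\mathbb ES'_m\le b(m)+2\sqrt m+2\le1.05\,b(m)$, Hoeffding's inequality gives
$$\mathbb P(S_m>1.1\,b(m)\mid G)\le2\,\mathbb P(S'_m>1.1\,b(m))\le2e^{-u/400}\le 2L^{-10}.$$

(b) Condition also on $S_m=y\le1.2\,b(m)$. The path up to time $m$ is then a uniform bridge conditioned on an event that is increasing in the pointwise order. The event $\{S_m-S_{m-k}\ge x\}=\{S_{m-k}\le y-x\}$ is decreasing. By FKG, its probability is at most its probability for the unconditioned bridge. For $x\ge ky/m$, that probability is at most $\exp(-(x-ky/m)^2/2k)$, by Hoeffding's bound for sampling without replacement.

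Take $x=b(k)-\sqrt{2k/L}$. Put $r=\ln(m/k)$ and $\sigma=1.2e^{-r/2}$, so that $\sigma\le0.85$ and $\sigma r\le1$. Then
$$\frac{x-ky/m}{\sqrt{2k}}\ge\sqrt{u+r}-\sigma\sqrt u-L^{-1/2}>0.$$
Since $u+r\le2L$ and $\sqrt{u(u+r)}\le u+r/2$, the square of the middle expression is at least
$$(\sqrt{u+r}-\sigma\sqrt u)^2-3\ \ge\ (1-\sigma)^2u+r-\sigma r-3\ \ge\ \frac u{50}+r-4.$$
This proves (b). $\square$

For each power of two $K\le n$, put $d_K=\lceil K/L^4\rceil$. Conditionally on $G$, the following three statements hold with probability $1-o(1)$.

**(i)** *Every factor of length $k$ has sum at most $2L\sqrt k$, for every $k$.*

The unconditional probability of failure is at most $n^2e^{-2L^2}$. This is $o(\mathbb P(G))$ by (5).

**(ii)** *$S_m\le1.2\,b(m)$ for all $m\le n$.*

For every $K$, apply Lemma 8(a) to the multiples of $d_K$ in $[1,\min(2K,n)]$. There are $O(L^5)$ such points in total. Given $m\in[K,2K)$, round it down to a multiple $m'$ of $d_K$. By (i),
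$$S_m\le1.1\,b(m')+2\sqrt K/L\le1.2\,b(m).$$

**(iii)** *For every $K$, if $k<2K$ and $m\le n$ are positive multiples of $d_K$ with $k\le m/2$, then $S_m-S_{m-k}<b(k)-\sqrt{2k/L}$.*

The sum of $k/m$ over all these triples $(K,k,m)$ is $O(L^{10})$. So this follows from (ii) and Lemma 8(b).

Now assume $G$ and (i)–(iii). Take a factor occupying positions $(m-k,m]$ with $k\le m/2$, and choose $K$ with $K\le k<2K$. Round both endpoints inwards to multiples of $d_K$. The resulting factor has length $k'\in[K/2,k]$ and is covered by (iii). By (i), the two discarded pieces contribute at most $4\sqrt K/L\le\sqrt{2k'/L}$. Hence $S_m-S_{m-k}\le b(k')\le b(k)$.

Trivially $S_m-S_{m-k}\le k$ as well, so $G$ gives (1). Thus $p_n\ge(1-o(1))\mathbb P(G)$, and (5) completes the proof of Theorem 1. $\square$

## 5. Generation in constant time

In this section $n\ge2$, and positions are numbered $0,\dots,n-1$.

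A prefix normal word other than $0^n$ starts with 1. Represent it by the positions $v=(x_0,\dots,x_m)$ of its 1s, where $0=x_0<\dots<x_m<n$. Prefix normality says that, for each $j$, no factor with $j+1$ ones is shorter than the shortest such prefix. As observed in [5], this means
$$x_{i+j}\ge x_i+x_j\qquad(i+j\le m).$$

These sequences form a tree with root $(0)$. The children of $v$ are the sequences $vx$ obtained by appending an $x$ with $\varphi(v)\le x\le n-1$. Here $\varphi=1$ at the root, and otherwise
$$\varphi(v)=\max_{1\le i\le m}(x_i+x_{m+1-i}).$$
This is the tree underlying Bubble-Flip [7], where computing $\varphi$ is the bottleneck.

### 5.1 Computing $\varphi$

For $1\le t\le m$, put
$$e_t=\max\{x_i+x_j:\ i+j=m+t,\ \ i,j\le m\}.$$
Thus $e_1=\varphi(v)$. The sequence $(e_t)$ is strictly increasing: if $t<m$, one index of a maximizing pair is less than $m$ and can be increased. Store only the list $E(v)$ of those $e_t$ that are less than $n$. Its entries are distinct integers in $[\varphi(v),n-1]$, so
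$$|E(v)|\le\text{the number of children of }v.\tag{6}$$

After $x_{m+1}$ is appended, the new values are
$$e'_t=\max(x_{m+1}+x_t,\ e_{t+1})\qquad(1\le t\le m+1),$$
where the second term is omitted for $t\ge m$. Compute them in order, and stop at the first value that is at least $n$. If a required $e_{t+1}$ was not stored, then it is at least $n$, and we also stop.

Thus the list of any node $v'$ is obtained from its parent's list in time $O(1+|E(v')|)$. By (6), the total time is linear in the number of nodes. The lists along the current path occupy $O(n^2)$ space.

Output $0^n$, and then traverse the tree in preorder, taking children in decreasing order of $x$. This gives lexicographic order in constant amortized time.

### 5.2 The Gray code

Call a node *open* if it has a child. For a node $v$ with $x_m\le n-2$, let $v[\beta]$ be its word with the last letter set to $\beta$. Output $0^n$ and then call `Gen((0), 0)`.

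```
Gen(v, β):
    compute E(v) from the parent's list
    if v is not open: output v[0]; return
    output v[β];  β' := 0
    for x := n−2 downto φ(v):
        Gen(vx, β')
        if vx is open: β' := 1 − β'
    output v[1−β]
```

Each node with $x_m\le n-2$ is called once. It outputs $v[0]$, and it also outputs $v[1]$ exactly when $v[1]$ is prefix normal. So every word of $\mathcal L_n$ appears once.

Since $\varphi(vx)$ is nondecreasing in $x$, the children that are not open come first, while $\beta'=0$. Hence every call `Gen(v, β)` begins with the output $v[\beta]$. It ends with $v[1-\beta]$ if $v$ is open, and with $v[\beta]$ otherwise.

Passing from one child call to the next therefore moves a single 1 and preserves the last letter. Passing between a call and its first or last child changes one position $x$ and possibly the last letter. An open node with no child calls changes only the last letter. The whole list begins with $0^n,10^{n-1}$ and ends with $10^{n-2}1$. So it is cyclic, with at most two changes per step.

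### 5.3 Worst-case delay

By (6), the cost of a call, excluding recursion, is $O(1+\text{its number of child calls})$. Consider any stretch of the execution containing $r$ outputs. At most $r$ calls lie wholly inside it. Their child calls do too, so their total cost is $O(r)$. Every other call meeting the stretch is on the stack at one of its two ends. There are at most $2n$ such calls, and each costs $O(n)$. Hence the stretch takes at most $C_1(r+n^2)$ steps, for an absolute constant $C_1$.

We now use an output queue, as in [17]. For each output, the generator enqueues the at most two positions that changed. This takes constant time, because every call begins and ends with an output.

Give the queue capacity $n^2+1$, and first run the generator until the queue is full. This takes $O(n^2)$ time. Then repeat the following: remove one item and apply it to the visible word; run the generator for $C_1$ steps, pausing if the queue is full.

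Suppose the queue was last full $r$ removals ago and the generator has not finished. Before the next removal, the generator has run at least $C_1r$ further steps, so it has produced at least $r-n^2$ items. The queue therefore holds at least $(n^2+1)-r+(r-n^2)=1$ item. This proves Theorem 2. $\square$

## 6. The critical prefix

Theorem 3 needs more precision than the error term of Theorem 1 provides. We use a direct comparison, which turns words that start too steeply into many more prefix normal words.

**Proposition 9.** There is a constant $A$ such that, for large $n$ and all $x\ge AL$,
$$\mathbb P\Big(\max_{1\le k\le n}S_kk^{-3/4}\ge x^{1/4}\ \Big|\ \mathcal L_n\Big)\le e^{-x/20}.$$

*Proof.* Let $\varepsilon=10^{-13}$, and take $A$ sufficiently large in terms of $\varepsilon$. Fix integers $1\le H\le K\le n$ with $z:=HK^{-3/4}\ge x^{1/4}$. Let $\mathcal F$ be the set of $w\in\mathcal L_n$ with $S_K=H$ and $S_k\le zk^{3/4}$ for all $k$. Put
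$$y=H^2/K=z^2\sqrt K,\qquad\theta=\frac H{2K}=z(16K)^{-1/4},\qquad\eta=\frac{\varepsilon H}8.$$
Since $H\le K$, we have $\theta\le\frac12$ and $K\ge y\ge z^4\ge x\ge AL$. Consequently,
$$12\sqrt{KL}\le\eta,\qquad\text{and}\qquad6\sqrt{kL}\le zk^{3/4}\ \text{ for }k\ge z^4.\tag{7}$$
We will show that
$$|\mathcal F|\le11\,n^3e^{-y/16}\,\mathrm{pnw}(n).\tag{8}$$
Summing over the at most $n^2$ pairs $(H,K)$ then proves the proposition.

**Step 1: limit the slope.** For $w\in\mathcal F$, define
$$R_j=\min_{0\le i\le j}\big(S_i+\theta(j-i)\big),\qquad Q_j=S_j-R_j\ge0.$$
This is the min-plus convolution used for traffic shaping [15]. Subadditivity of $S$ implies $R_{j+k}\le R_j+R_k$. We also have $R_{j+1}\le R_j+\theta$ and $Q_j=\max(0,\,Q_{j-1}+S_j-S_{j-1}-\theta)$.

A *busy period* is a maximal integer interval $(a,a+\ell]$ on which $Q>0$. On it, $R_j=S_a+\theta(j-a)$. Its sum exceeds $\theta\ell$ and is at most $S_\ell\le z\ell^{3/4}$, so $\ell<16K$.

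Let $\sigma_\ell$ be the integer in $(\theta\ell,\theta\ell+2]$ with the parity of $\ell$. The sum of a busy period is at least $\sigma_\ell$. If $a+\ell<n$ it equals $\sigma_\ell$, because then $Q_{a+\ell}\le1+\theta$.

Call a busy period *high* if $Q>\eta$ somewhere on it. Since $Q_K\ge H/2$, position $K$ lies in a high period.

**Step 2: replace the high periods.** Let $\nu$ be the law of independent steps of mean $\theta$. Let $\mathcal N_\ell$ be the set of $\nu$-regular words of length $\ell$ and sum $\sigma_\ell$. By Stirling's formula and Lemma 5,
$$\nu(\mathcal N_\ell)\ge c\ell^{-1/2}-2n^{-5/2}\ge1/n.$$
In each $w\in\mathcal F$, replace every high period, of length $\ell$ say, by an arbitrary word of $\mathcal N_\ell$. Let $\mathcal W$ be the set of all resulting words.

For an interval $J$ of length $\ell$, let $\mathcal O_J$ be the set of its possible contents as a high period of a word in $\mathcal F$. These have sum at least $\sigma_\ell$, so each has $\nu$-mass at least that of any word in $\mathcal N_\ell$. Thus $|\mathcal O_J|/|\mathcal N_\ell|\le n\,\nu(\mathcal O_J)$.

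Each word of $\mathcal O_J$ has a prefix whose sum exceeds its $\nu$-mean by more than $\eta$. Hoeffding's inequality gives
$$|\mathcal O_J|/|\mathcal N_\ell|\le n^2e^{-\eta^2/(32K)}\le n^{-2}.$$
If $K\in J$, the prefix ending at position $K$ exceeds its mean by at least $H/2$. In that case
$$|\mathcal O_J|/|\mathcal N_\ell|\le ne^{-y/8}.$$

Fix a family of $r+1$ disjoint intervals, one of which contains $K$. Consider the words of $\mathcal F$ with exactly these high periods, and group them by their letters outside the intervals. Different groups produce disjoint subsets of $\mathcal W$. Hence there are at most $ne^{-y/8}n^{-2r}|\mathcal W|$ such words. There are at most $n^2\cdot n^{2r}/r!$ families, so summing over $r$ gives
$$|\mathcal F|\le e\,n^3e^{-y/8}|\mathcal W|.\tag{9}$$

Let $w'\in\mathcal W$ come from $w$, and let $S'$ be its walk. We claim:

* **(P1)** $|S'_j-R_j|\le\eta$ for all $j$.
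* **(P2)** Every factor of $w'$ of length $k$ has sum at most $5zk^{3/4}$.

Outside the high periods, $S'=S$ and $Q\le\eta$. Inside them, regularity gives $|S'_j-R_j|\le3\sqrt{16KL}\le\eta$. This proves (P1).

For (P2), first take a factor of length $k$ inside one replaced period. If $k<z^4$, its sum is at most $k\le zk^{3/4}$. Otherwise its sum is at most $\theta k+3\sqrt{kL}\le2zk^{3/4}$, by (7) and $k<16K$. A general factor consists of at most two such pieces and a middle piece whose sum is the same as in $w$. This proves (P2).

**Step 3: restore prefix normality.** Put $m=\lceil\varepsilon K\rceil\le2\varepsilon K$, and $\theta_i=\min(1,200z\,i^{-1/4})$ for $i\ge1$. Let $\mathcal V$ be the set of regular words of length $m$ for these means. Since $\sum_{i\le m}\theta_i^2\le80000\,z^2\sqrt m\le y/16$, Lemma 5 gives
$$|\mathcal V|\ge\tfrac14\,2^me^{-y/16}.$$
Let $v\in\mathcal V$ have walk $V$. Using $\theta_m\ge2\theta$, $\theta m\ge4\eta$ and (7), we get
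$$V_m\ge2\theta m-\eta\ge\theta m+3\eta.$$

We claim that $vw'$ is prefix normal for every $w'\in\mathcal W$. By (1), it suffices to compare its prefix of length $k$ with a factor of length $k$ lying after position $k$.

*Case $k>m$.* The factor lies in $w'$. By (P1) and subadditivity of $R$, its sum is at most $R_k+2\eta$. The prefix has sum
$$V_m+S'_{k-m}\ge\theta m+R_{k-m}+2\eta\ge R_k+2\eta.$$

*Case $k\le\min(m,(200z)^4)$.* The prefix is $1^k$, so there is nothing to check.

*Case $(200z)^4<k\le m$.* The part of the factor in $v$ has sum at most $\sum_{i\le k}\theta_{k+i}+3\sqrt{kL}$. By (P2), the part in $w'$ has sum at most $5zk^{3/4}$. The prefix has sum at least $\sum_{i\le k}\theta_i-3\sqrt{kL}$. Keeping only the terms with $i\ge k/2$,
$$\sum_{i\le k}(\theta_i-\theta_{k+i})\ge\frac k2\Big(1-(2/3)^{1/4}\Big)\theta_k\ge9zk^{3/4}.$$
By (7), the prefix has the larger sum.

The claim gives $p_n\ge p_{n+m}\ge\frac14e^{-y/16}\,2^{-n}|\mathcal W|$. Together with (9), this proves (8). $\square$

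**Proof of Theorem 3.** Let $1^s0^t$ be the critical prefix of a uniform word in $\mathcal L_n$. Since $S_s=s$, Proposition 9 with $A\ge20$ gives $s<AL$ except with probability at most $1/n$.

If $S_k<0$ for some $k\le\sqrt n$, then $\lfloor n/k\rfloor$ disjoint blocks all have negative sum. By Theorem 1, this has conditional probability at most $\sqrt n\,2^{-\lfloor\sqrt n\rfloor}/p_n=o(1/n)$.

Outside these two events we have $t\le s$, since otherwise $S_{2s+1}=-1$. So the mean of $\mathrm{cr}$ is at most $2AL+O(1)$.

For the lower bound, let $k=\lfloor\log_2(n/L^4)\rfloor$. If $s<k$, then none of $\lfloor n/k\rfloor$ disjoint blocks equals $1^k$. This has conditional probability at most $e^{-cL^3}/p_n=o(1)$. So the mean is at least $(1-o(1))\log_2n$. $\square$

## 7. Proof of Theorem 4

Let $h=\lceil n/2\rceil$ and $K=\lceil(n/L)^{2/3}\rceil$. Let $T_j$ be the sum of the last $j$ letters of $w\in\mathcal L_n$. By (1), $w$ is extension-critical exactly when
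$$T_{k-1}+1>S_k\quad\text{for some }1\le k\le h.\tag{10}$$
Once the first $h$ letters are fixed, so are all right-hand sides in (1). Prefix normality is then a decreasing event in the remaining letters. By Theorem 1, events of unconditional probability $O(e^{-L^2})$ are negligible below.

**Lengths $k\le K$.** Fix the first $h$ letters. Call a word of length $K$ *bad* if, for some $k\le K$, its suffix of length $k$ has sum greater than $S_k$. Let $\pi$ be the probability that a uniform word of length $K$ is bad.

The remaining positions contain at least $n/(3K)$ disjoint blocks of length $K$, and none of them may be bad. So the prefix normal words for which $\pi>3L^2K/n$ have total probability at most $e^{-L^2}$.

For the other choices of the first $h$ letters, append a uniform letter to $w$. The event that the last $K$ letters of the extended word are bad is increasing. By FKG, its probability given $w\in\mathcal L_n$ is at most $\pi$. It occurs whenever (10) holds with $k\le K$ and the appended letter is 1. These lengths therefore contribute a proportion $O(L^2K/n)$.

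**Lengths $k>K$.** Fix the first $n-K$ letters. The allowed endings form a down-set $D\subseteq\{0,1\}^K$. Let $D_i$ be the set of its members with $i$ ones. Double counting shows that $|D_i|/\binom Ki$ is nonincreasing in $i$.

For $w\in\mathcal L_n$, each number $T_{k-1}-S_k$ is odd and at most $S_{k-1}-S_k\le1$. So (10) holds for some $k>K$ exactly when
$$\max_{K<k\le h}(T_{k-1}-S_k)=1.$$
This maximum equals $T_K$ plus a quantity determined by the fixed letters. Hence all such endings lie in a single level $D_j$.

Words with fewer than $K/2-L\sqrt K$ ones among their last $K$ letters have total probability at most $e^{-2L^2}$. So we may assume $j\ge K/2-L\sqrt K$. For $j-\sqrt K/L\le i\le j$,
$$\binom K{i-1}\Big/\binom Ki=\frac i{K-i+1}\ge1-\frac{CL}{\sqrt K}.$$
Thus $|D_i|\ge c|D_j|$ throughout this range, and $|D_j|/|D|=O(L/\sqrt K)$.

Adding the two contributions gives
$$\frac{\mathrm{ecrit}(n)}{\mathrm{pnw}(n)}=O\Big(\frac{L^2K}n+\frac L{\sqrt K}\Big)=O\big(n^{-1/3}L^{4/3}\big).\qquad\square$$
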